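# Logarithmic diameter of scale-free random graphs with an arbitrary underlying geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann, Keusch and Lengler introduced a class of scale-free random graphs in which vertices have power-law weights and independent positions in an arbitrary probability space. Connection probabilities may depend on the positions in any way, provided that their marginals are of Chung–Lu type and the heaviest vertices are well connected. For power-law exponent $\tau\in(2,3)$ they proved that the diameter is at most polylogarithmic, and asked whether it is always $O(\log n)$. We prove that it is. The theorem covers hyperbolic random graphs, geometric inhomogeneous random graphs and their non-metric variants, and gives the same bound for the weighted diameter when edge-lengths have an exponential moment. We also show that the radius of a component that misses the core has an exponential tail, and that the class contains graphs of diameter $O(\log\log n)$.

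The main tools are weight-dependent percolation and a doubly-exponential boxing scheme. Since there is no ambient metric, the boxes are placed along a shortest path of the graph itself.

## 1. Introduction

Social, technological and biological networks tend to share three features [1, 15].

1. Their degrees follow a power law, often with exponent $\tau\in(2,3)$.
2. Most pairs of vertices are joined by very short paths.
3. They are clustered: vertices with a common neighbour are often adjacent.

The Chung–Lu graph [7] reproduces the first two features. The usual way to obtain the third is to give each vertex a position and to favour edges between nearby vertices. This leads to hyperbolic random graphs (HRGs) [11] and geometric inhomogeneous random graphs (GIRGs) [6]. Closeness need not come from a metric, however. Two people may meet because they share any one of several attributes, and the resulting graphs differ considerably from Euclidean GIRGs, for instance in their separators [12]. To treat all such models at once, Bringmann, Keusch and Lengler [5] introduced a class of *augmented Chung–Lu graphs*, in which the space of positions carries no structure at all.

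Typical distances are well understood. Throughout this class the average distance is $(2+o(1))\log\log n/|\log(\tau-2)|$ [5]. When the edges of a GIRG or HRG carry suitable i.i.d. lengths, Komjáthy and Lodewijks [10] showed that typical weighted distances even converge in distribution.

The *diameter*, which controls the time needed to reach every vertex of a component, depends on rare configurations and has been harder to determine. It is $\Theta(\log n)$ for Chung–Lu graphs [7]. For threshold HRGs, polylogarithmic bounds by Kiwi and Mitsche [9] and by Friedrich and Krohmer [8] were followed by the bound $O(\log n)$ of Müller and Staps [14]. Benjert, Lakis, Lengler and Ravi [3] recently obtained $\Theta(\log n)$ for threshold GIRGs in every dimension. For the general class the known bound is $(\log n)^{O(1)}$. Whether $O(\log n)$ holds is stated as an open problem after Theorem 2.2 in [5].

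*The contribution of this paper* is a positive answer. Informally, it reads as follows.

> **Theorem 1.1 (Meta-theorem).** Let the weights follow a power law with exponent $\tau\in(2,3)$. Suppose that, wherever $u$ is located, it is adjacent to a randomly placed $v$ with probability of order $1\wedge w_uw_v/n$, and that the heaviest vertices are well connected. Then, whatever the underlying geometry, whp every component has diameter $O(\log n)$.

**Corollary 1.2.** For $\tau\in(2,3)$, the diameter is whp $O(\log n)$ in HRGs and GIRGs, with or without a threshold, and in GIRGs with the minimum-component distance. This remains true after bond percolation with any fixed positive retention probability.

### Notation

We write whp for "with probability tending to one", and $a\wedge b$ for $\min\{a,b\}$. The graph distance is $d_G$, and $B(v,r)=\{u:d_G(u,v)\le r\}$. The eccentricity $\operatorname{ecc}(v)$ is the largest distance from $v$ to a vertex of its own component, and $\operatorname{diam}(G)=\max_v\operatorname{ecc}(v)$. Unnumbered constants $c,C>0$ may change from line to line and depend only on the constants in the assumptions, unless stated otherwise. Throughout, $n$ is sufficiently large.

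## 2. Model and results

**Definition 2.1 (Augmented Chung–Lu graph).** Let $(\mathcal X,\mu)$ be a probability space and let $w_1\ge\dots\ge w_n\ge1$ be deterministic weights. For $u\ne v$ let $p_{uv}:\mathcal X^2\to[0,1]$ be measurable, with $p_{uv}(x,x')=p_{vu}(x',x)$. All these objects may depend on $n$. The vertices $v\in\{1,\dots,n\}$ receive i.i.d. positions $x_v$ with law $\mu$. Given the positions, each edge $uv$ is present independently with probability $p_{uv}(x_u,x_v)$. We denote the graph by $G$.

Let $M(w)$ be the number of vertices of weight at least $w$.

**Assumption 2.2 (Power-law weights).** There are $\tau\in(2,3)$, $\kappa\in(0,1)$ and a sequence $\bar w\le n^{(1-\kappa)/(\tau-1)}$, growing faster than every power of $\log n$, with the following property. For each $\eta>0$ there are $c,C>0$ such that

$$
M(w)\le Cn\,w^{1-\tau+\eta}\quad(w\ge1),\qquad M(w)\ge cn\,w^{1-\tau-\eta}\quad(1\le w\le\bar w). \tag{2.1}
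$$

**Assumption 2.3 (Marginals).** There are $c_0,C_0>0$ such that, for all $u\neq v$ and all $x\in\mathcal X$,

$$
c_0\Big(1\wedge\frac{w_uw_v}{n}\Big)\le\int p_{uv}(x,x')\,\mu(\mathrm dx')\le C_0\Big(1\wedge\frac{w_uw_v}{n}\Big). \tag{2.2}
$$

The *core* is the set of vertices of weight at least $\bar w$.

**Assumption 2.4 (Core).** If $u,v$ are in the core, then $p_{uv}\ge(\log n)^2/M(\bar w)$ everywhere on $\mathcal X^2$.

For $\tau\in(2,3)$, conditions (PL1), (PL2), (EP1) and (EP2) of [5] imply these assumptions after the weights are multiplied by a constant. Indeed, the total weight there is $\Theta(n)$, and (EP2) gives $M(\bar w)p_{uv}\ge n^{\omega(1/\log\log n)}$. We fix

$$
\varepsilon:=\frac{3-\tau}{16},\qquad \eta:=\frac{\varepsilon\wedge\kappa}{2}, \tag{2.3}
$$

and use (2.1) only for this value of $\eta$.

### Results

**Theorem 2.5 (Logarithmic diameter).** Under Assumptions 2.2–2.4, for every $\gamma>0$ there is $C_\gamma$ such that, for all large $n$,

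$$
\mathbb P\big(\operatorname{diam}(G)>C_\gamma\log n\big)\le n^{-\gamma}.
$$

**Corollary 2.6 (Weighted diameter).** Give the edges i.i.d. lengths distributed as $L\ge0$, where $\mathbb E[e^{sL}]<\infty$ for some $s>0$. Then Theorem 2.5 also holds for the largest weighted distance between two vertices of the same component, with a constant that also depends on $L$.

*Proof of Corollary 2.6 subject to Theorem 2.5.* Apply the theorem with $\gamma+1$. Before revealing the lengths, choose a path with at most $m=C_{\gamma+1}\log n$ edges between each pair of connected vertices. Such a path has length above $C'\log n$ with probability at most $\mathbb E[e^{sL}]^m n^{-sC'}$. For large $C'$ this is at most $n^{-\gamma-3}$, and a union bound over the pairs finishes the proof. ∎

**Theorem 2.7 (Exponential decay of the radius).** Under Assumptions 2.2 and 2.3 there are $c,k_0>0$ such that, for every vertex $o$ and every integer $k_0\le k\le(\log n)^2$,

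$$
\mathbb P\big(\operatorname{ecc}(o)\ge k\text{ and the component of }o\text{ misses the core}\big)\le e^{-ck}.
$$

The order $\log n$ in Theorem 2.5 cannot be lowered, since it is attained by Chung–Lu graphs and threshold GIRGs [3, 7]. On the other hand, no matching lower bound holds throughout the class.

**Proposition 2.8.** Let the weights satisfy Assumption 2.2 with $\bar w=\sqrt n\log n$. There is a model satisfying Assumptions 2.3 and 2.4 whose diameter is whp $O(\log\log n)$.

### 2.1 Discussion and open problems

The proofs in [3, 14] are Peierls arguments on a tessellation of space. They use that vertices in neighbouring boxes are adjacent, and that a path crossing a barrier of occupied boxes must connect to it. Neither tool is available in Definition 2.1. Already for threshold GIRGs whose edges are retained with a fixed probability, [3] provides only first steps towards a logarithmic bound.

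The overall scheme used here comes from Komjáthy and Lodewijks [10]. A path is followed until it comes near a heavy vertex, and a doubly-exponential hierarchy of weights then takes over. Edges are percolated with weight-dependent probabilities so that the surviving graph has a convenient form. The greedy step in Claim 3.2 is standard and appears in [5]. The idea of finding heavy neighbours of a large set using only the marginals is that of the bulk lemma in [5], and Claim 5.1 is a statement of that type. The use of a random explorer is a form of encoding argument; see [13]. The new ingredients are the expansion inequality of Lemma 4.2, which holds for every exploration, and the induction over windows in Section 5.

The constant in Theorem 2.5 must depend on $\gamma$. In a Chung–Lu graph the expected number of components that are paths with $k=O(\log n)$ edges is at least $e^{-Ck}$, so one exists with probability at least $e^{-Ck}/n$.

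We leave three questions open. Which orders between $\log\log n$ and $\log n$ occur as diameters in this class? Is there a simple condition on the $p_{uv}$ that characterises order $\log n$? Can the weighted diameter be determined to first order under such a condition, as Amini and Lelarge [2] did for the configuration model?

### 2.2 Overview of the proof

Vertices of polylogarithmic weight reach the core in $O(\log\log n)$ steps. We must therefore show that a shortest path of length $k$ avoids the vicinity of such vertices only with probability $e^{-ck}$.

A bound on volume growth does not suffice. Many vertices may share the same potential heavy neighbours, so a large ball without heavy neighbours can have a stretched-exponential probability. We use instead that balls around distant points of a shortest path are disjoint. We count disjoint balls along the path that contain many vertices of large weight. When the required weight is raised to the power $1+\varepsilon$, we show that this count drops by at most a constant factor.

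There are two obstacles. First, the vertices of these balls may still share their potential neighbours. Lemma 4.2 limits this effect for any set found by an exploration. Second, the path depends on the whole graph and cannot be found by a cheap exploration, while a union bound over all paths is too expensive. However, if there are few balls of the next type, then the path has a short description. An explorer that guesses at random follows it with a probability much larger than the error probability in Lemma 4.2.

### 2.3 Structure of the paper

Section 3 states the key proposition and deduces Theorems 2.5 and 2.7. Section 4 proves the expansion inequality, and Section 5 proves the key proposition. Section 6 treats concrete geometries and proves Corollary 1.2 and Proposition 2.8.

## 3. From heavy vertices to the core

For a vertex $o$ and an integer $k$, define the event

$$
E_k(o):=\big\{\operatorname{ecc}(o)\ge k,\ \text{ and }w_v<k^{1/\varepsilon}\text{ for all }v\in B(o,2k+1)\big\}.
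$$

**Proposition 3.1 (Long shortest paths come near heavy vertices).** Under Assumptions 2.2 and 2.3 there are $c_*,k_0>0$ such that $\mathbb P(E_k(o))\le e^{-c_*k}$ for every vertex $o$ and all $k_0\le k\le(\log n)^2$.

We prove this in Section 5. The following consequences of (2.3) are used repeatedly. For $w\ge1$,

$$
w\,(w^{1+\varepsilon})^{2-\tau-\eta}\ge w^{14\varepsilon},\qquad w^{1+\varepsilon}\,w^{2-\tau+\eta}\le w^{18\varepsilon}. \tag{3.1}
$$

Also, $M(\bar w)\ge cn^{\kappa/2}$.

**Claim 3.2 (Greedy step).** Let $2\le w<\bar w$, put $w^+=w^{1+\varepsilon}\wedge\bar w$, and let $w\le w_u<w^+$. Condition on the positions of the vertices of weight below $w^+$ and on the edges among them. Then $u$ has no neighbour of weight at least $w^+$ with probability at most $\exp\{-c(w^{14\varepsilon}\wedge n^{\kappa/2})\}$.

*Proof.* The $M(w^+)$ vertices of weight at least $w^+$ are adjacent to $u$ independently, each with probability at least $c_0(1\wedge ww^+/n)$. By (2.1) and (3.1), these probabilities sum to at least $c(w^{14\varepsilon}\wedge n^{\kappa/2})$. ∎

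**Claim 3.3.** Under Assumptions 2.2–2.4, the following hold with probability $1-e^{-c(\log n)^2}$. Every vertex of weight at least $(\log n)^{1/\varepsilon}$ is within distance $C\log\log n$ of the core. Any two core vertices are within distance $C\log n$.

*Proof.* Apply Claim 3.2 with $w=w_u$ to each non-core vertex $u$ of weight at least $(\log n)^{1/\varepsilon}$. Outside an event of probability $ne^{-c(\log n)^{14}}$, each has a neighbour of weight at least $w_u^{1+\varepsilon}\wedge\bar w$. Iterating gives the first statement.

For the second, work in the subgraph induced by the core. Suppose a set $S$ of size $s\le M(\bar w)/2$ has fewer than $s/2$ neighbours outside $S$. There are at most $n^{2s}$ choices for $S$ and these neighbours. For each choice, $S$ has no edge to the remaining core vertices, of which there are at least $M(\bar w)/4$. By Assumption 2.4 this has probability at most $e^{-s(\log n)^2/4}$. After a union bound, every ball grows by a factor $3/2$ per step until it covers more than half of the core. Any two such balls intersect. ∎

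*Proof of Theorem 2.5 subject to Proposition 3.1.* Take $k=\lceil C'\log n\rceil$ with $C'=\max\{1,(\gamma+2)/c_*\}$. With probability at least $1-n^{-\gamma}$, none of the events $E_k(o)$ occurs and the conclusions of Claim 3.3 hold.

Let $u,v$ be in the same component. If $d_G(u,v)\ge k$, then both have eccentricity at least $k$. Hence each is within distance $2k+1$ of a vertex of weight at least $(\log n)^{1/\varepsilon}$. Claim 3.3 gives $d_G(u,v)\le4k+O(\log n)$. ∎

*Proof of Theorem 2.7 subject to Proposition 3.1.* Put $y_l=k^{(1+\varepsilon)^l/\varepsilon}$ for $l\ge0$. Suppose that the event in the theorem occurs and $E_k(o)$ does not. Then the largest weight in the component of $o$ lies in $[y_l,y_l^+)$ for some $l$ with $y_l<\bar w$.

For fixed $l$, reveal the graph on the vertices of weight below $y_l^+$, and choose a heaviest vertex $u$ in the component of $o$ in this graph. It must have weight at least $y_l$ and no neighbour of weight at least $y_l^+$. We apply Claim 3.2 and sum over the $O(\log\log n)$ values of $l$. Since $y_0^{14\varepsilon}=k^{14}$, the total probability is at most $e^{-k}$ for large $k$. ∎

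## 4. Explorations and weight-dependent percolation

Call a vertex *admissible* if its weight is at most $n^{1/10}$. Fix thresholds $1\le a\le b\le(\log n)^{4/\varepsilon}$ and a parity, even or odd. The set $\mathcal L$ of *leaves* consists of the admissible vertices whose label has that parity and whose weight is at least $a$. The set $\mathcal H$ of *hubs* consists of the admissible vertices of the other parity with weight at least $b$. These sets are disjoint. Since the weights are sorted, (2.1) gives

$$
|\mathcal L|\le Cn\,a^{1-\tau+\eta},\qquad|\mathcal H|\ge cn\,b^{1-\tau-\eta}. \tag{4.1}
$$

**Definition 4.1 (Exploration).** An exploration is a finite randomised algorithm that starts with one *discovered* admissible vertex. It repeatedly makes *queries* $(u,v)$, where $u$ is discovered and $v$ is admissible. A query asks whether $uv$ is an edge; if so, $v$ becomes discovered. At the moment a leaf is discovered by a query, the algorithm may *select* it. All decisions depend only on earlier answers and on independent randomness. At most $n^{1/10}$ vertices are discovered.

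Let $A$ be the set of selected leaves. Let $Y$ be the number of hubs that are discovered or adjacent to $A$. For $\sigma\in[1,\infty]$, let $Y_\sigma$ be the number of those that have at least $\sigma$ neighbours in $\mathcal L$.

**Lemma 4.2 (Expansion of explored sets).** There are constants $c_1>0$ and $K\ge2$, depending only on the constants in Assumptions 2.2 and 2.3, with the following property. Put

$$
\lambda:=a\,b^{2-\tau-\eta},\qquad T:=K\,b\,a^{2-\tau+\eta}.
$$

For every exploration that selects at most $\ell$ leaves, every $\sigma\in[1,\infty]$ and every $\theta>0$,

$$
\mathbb P\Big(|A|=\ell\ \text{ and }\ c_1\lambda\ell>T(Y_\sigma+\theta)+(\sigma\wedge T)\,Y\Big)\le e^{-\ell/4}+2e^{-\theta}. \tag{4.2}
$$

Informally, $A$ sends at least about $\lambda\ell$ edges to hubs, and $T$ bounds the typical number of them that one hub absorbs. If almost no hub absorbs $\sigma\ll T$ edges, then there must be correspondingly more hubs.

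*Proof.* **Percolation.** Keep an edge between a leaf $u$ and a hub $v$ with probability $ab/(w_uw_v)$. The connection probability becomes

$$
q\big((u,x),(v,x')\big):=p_{uv}(x,x')\,\frac{ab}{w_uw_v}\le p_{uv}(x,x').
$$

Let $\nu_{\mathcal L}$ and $\nu_{\mathcal H}$ be the products of counting measure and $\mu$ on $\mathcal L\times\mathcal X$ and on $\mathcal H\times\mathcal X$. Put $\lambda_0=ab|\mathcal H|/n\ge c\lambda$. The percolation removes the dependence of the marginals on the individual weights. By (2.2) and (4.1), for all $z\in\mathcal L\times\mathcal X$ and $z'\in\mathcal H\times\mathcal X$,

$$
c_0\lambda_0\le\int q(z,\cdot)\,\mathrm d\nu_{\mathcal H}\le C_0\lambda_0,\qquad\int q(\cdot,z')\,\mathrm d\nu_{\mathcal L}\le CT/K. \tag{4.3}
$$

Note that $T\ge K\ge2$.

**Conditional probabilities.** Reveal the position of each vertex when it is discovered. The only information about an undiscovered vertex $v$ is that all queries to it have been answered negatively. Let $\mathbb P'$ denote the law obtained by resampling the position and edges of $v$, with all revealed positions fixed. Let $F$ be an event concerning $v$. The conditional probability that a new query $(u,v)$ is answered positively and $F$ occurs equals

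$$
\frac{\mathbb P'(F,\ v\text{ is adjacent to }u\text{ and to no vertex that queried it earlier})}{\mathbb P'(v\text{ is adjacent to no vertex that queried it earlier})}. \tag{4.4}
$$

For successive queries to the same $v$, the events in the numerator are disjoint.

We also use two standard inequalities. If $I_m$ are finitely many adapted indicators with conditional means $h_m$, then

$$
\mathbb E\exp\Big\{\sum I_m-2\sum h_m\Big\}\le1,\qquad\mathbb E\exp\Big\{\tfrac12\sum h_m-\sum I_m\Big\}\le1. \tag{4.5}
$$

They follow by successive conditioning from $1+(e-1)h\le e^{2h}$ and $1-(1-e^{-1})h\le e^{-h/2}$.

**Step 1: the selected leaves do not crowd together.** At any time define

$$
D(z'):=\sum_{u\text{ selected so far}}q\big((u,x_u),z'\big),\qquad\mathcal S:=\{z':D(z')>T-1\}.
$$

By (4.3) and Markov's inequality, $\nu_{\mathcal H}(\mathcal S)\le2C_0\lambda_0\ell/T$. Call $z\in\mathcal L\times\mathcal X$ *redundant* if

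$$
\int_{\mathcal S}q(z,\cdot)\,\mathrm d\nu_{\mathcal H}\ge c_0\lambda_0/2.
$$

The set $\mathcal R$ of redundant points increases with time. By Markov's inequality and (4.3), at all times

$$
\nu_{\mathcal L}(\mathcal R)\le\frac{2}{c_0\lambda_0}\cdot\frac{CT}{K}\cdot\nu_{\mathcal H}(\mathcal S)\le\frac{\ell}{16},
$$

provided that $K$ is large enough. This fixes $K$.

Let $I_m$ indicate that the $m$th query discovers a leaf $v$ with $(v,x_v)$ in the current set $\mathcal R$. By (2.2), the denominator in (4.4) is at least $1-C_0n^{1/10}n^{1/5}/n\ge1/2$. For a given $v$, the numerators sum to at most the $\mu$-measure of $\{x:(v,x)\in\mathcal R\}$, with $\mathcal R$ taken at the final time. Hence $\sum h_m\le\ell/8$. By (4.5), we have $\sum I_m<\ell/2$ outside an event of probability $e^{-\ell/4}$.

Since $q\le1$, selecting a non-redundant leaf increases $\int(D\wedge T)\,\mathrm d\nu_{\mathcal H}$ by at least $c_0\lambda_0/2$. Therefore, outside that event, $|A|=\ell$ implies

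$$
\int(D\wedge T)\,\mathrm d\nu_{\mathcal H}\ge c_0\lambda_0\ell/4. \tag{4.6}
$$

**Step 2: the expected number of adjacent hubs.** Fix all leaf positions and the final set $A$. For a hub $v$, let $X_v$ be the number of neighbours in $A$ of a resampled copy of $v$. Call the copy *big* if it has at least $\sigma$ neighbours in $\mathcal L$. Put

$$
\pi_v=\mathbb P'(X_v\ge1),\qquad\pi_v^{\rm big}=\mathbb P'(X_v\ge1,\ \text{the copy is big}).
$$

We have $X_v\wedge T\ge T(1-(1-1/T)^{X_v})$. Given the position of the copy, its edges are independent, so

$$
\mathbb E'[X_v\wedge T]\ge T\int\big(1-e^{-D(v,x)/T}\big)\,\mu(\mathrm dx)\ge\frac12\int\big(D(v,x)\wedge T\big)\,\mu(\mathrm dx).
$$

A copy that is not big has $X_v<\sigma$. Thus (4.6) implies

$$
\frac{c_0\lambda_0\ell}{8}\le T\sum_{v\in\mathcal H}\pi_v^{\rm big}+(\sigma\wedge T)\sum_{v\in\mathcal H}\pi_v. \tag{4.7}
$$

**Step 3: the actual number of hubs.** Extend the exploration by querying every undiscovered hub from every vertex of $A$. Exactly $Y$ hubs are then discovered.

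We view the extended exploration in a larger filtration. At the start, reveal the positions of all non-hubs and all edges among them. When a hub is discovered, reveal its position and its edges to all non-hubs. This gives no further information about undiscovered hubs, so (4.4) remains valid for them. Moreover, whether a hub is big is known when it is discovered.

Let $I_m$ indicate that the $m$th query discovers a big hub. The denominator in (4.4) is at most one. A hub $v$ that is never discovered has been queried from all of $A$, so it contributes at least $\pi_v^{\rm big}$ to $\sum h_m$. By (4.5), outside an event of probability $e^{-\theta}$,

$$
\sum_{v\text{ undiscovered}}\pi_v^{\rm big}\le2(Y_\sigma+\theta).
$$

Counting all hubs instead, we get $\sum_{v\text{ undiscovered}}\pi_v\le2(Y+\theta)$ outside another event of probability $e^{-\theta}$.

Each of the $Y$ discovered hubs has $\pi_v^{\rm big}\le\pi_v\le C_0n^{-7/10}\le1/T$. Hence the right-hand side of (4.7) is at most

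$$
4\big[T(Y_\sigma+\theta)+(\sigma\wedge T)Y\big].
$$

Since $\lambda_0\ge c\lambda$, this proves (4.2). ∎

## 5. Windows along a shortest path: Proof of Proposition 3.1

### 5.1 Scales and windows

Let $\omega_0$ be a large integer. It is chosen at the end, depending only on the constants in the assumptions, and $k_0$ is then taken large in terms of $\omega_0$. The constants $c,C$ in this section do not depend on $\omega_0$. Put

$$
\omega_j:=\omega_0^{(1+\varepsilon)^j},\qquad J:=\min\{j:\omega_j\ge k^{1/\varepsilon}\}.
$$

Then $J=O(\log\log k)$ and $\omega_J\le k^{2/\varepsilon}\le(\log n)^{4/\varepsilon}$. We may assume that $w_o<k^{1/\varepsilon}$, since otherwise $E_k(o)$ is empty.

**Claim 5.1.** $\mathbb P\big(E_k(o),\ |B(o,2k)|\ge\omega_J^3\big)\le6e^{-k}$.

*Proof.* Take $a=1$, $b=\omega_J$, $\sigma=\infty$, $\theta=k$ and $\ell=\lfloor\omega_J^3/3\rfloor$. Run a breadth-first search from $o$ among the admissible vertices until $\lceil\omega_J^3\rceil$ vertices are discovered or the search ends. Select the first $\ell$ leaves found.

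On the event in the claim, all discovered vertices lie in $B(o,2k)$, so $Y=0$. Also, $|A|=\ell$ for at least one of the two parities. Since $\lambda\ell/T\ge c\,\omega_J^{1-\eta}$, we have $c_1\lambda\ell>T\theta$ for large $k$. Apply Lemma 4.2 for each parity. ∎

We use three types of sets at each scale $j$, described by a weight $a_i$ and a size $s_i$:

$$
(a_{3j},s_{3j})=(1,\omega_j^3),\quad(a_{3j+1},s_{3j+1})=(\omega_j,\omega_j^{6\varepsilon}),\quad(a_{3j+2},s_{3j+2})=(\omega_j,\omega_j^{12\varepsilon}).
$$

A set of vertices is *$i$-rich* if it contains at least $s_i$ vertices of weight at least $a_i$.

On $E_k(o)$, choose by a fixed rule a shortest path $o=v_0,v_1,\dots,v_k$. An *$i$-window* is an integer interval $[t-r,t+r]$, with $0\le t,r\le k$, such that $B(v_t,r)$ is $i$-rich. As $d_G(v_t,v_{t'})=|t-t'|$, disjoint windows give disjoint balls. Let $m_i$ be the largest number of pairwise disjoint $i$-windows, and set

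$$
N_i:=100^{-i}\,\frac{k}{4\omega_0^3}.
$$

For large $k$ we have $N_i\ge100$ for all $i\le3J+2$.

### 5.2 A short description of the path

A *route* is a sequence of at most $k$ moves starting at $o$. A move from $u$ is either a *step* to a neighbour of $u$, or a *jump* of some radius $r$ to a vertex of $B(u,r)$. We call $B(u,r)$ the ball of the jump.

**Claim 5.2.** Suppose that $E_k(o)$ occurs and $|B(o,2k)|<\omega_J^3$. Then there are an index $i<3J$ and a route along $v_0,\dots,v_k$ with the following properties, where $j=\lfloor i/3\rfloor$, $V=\omega_{j+1}^3$ and $N=N_i$.

1. There are at most $N\log V$ moves, of which at most $N/2$ are steps.
2. For each jump of radius $r$ from $u$, we have $1\le r<V$, and $B(u,r+2)$ is not $i'$-rich for any $i'\in\{i+1,i+2,i+3\}$. In particular, $|B(u,r+2)|<V$.
3. The balls of the jumps together contain at least $Ns_i/2$ vertices of weight at least $a_i$.
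4. The sum of $\log\deg(u)$ over the starting vertices $u$ of steps is at most $2N\log V$.

*Proof.* Every ball $B(v_t,\omega_0^3)$ contains at least $\omega_0^3$ vertices of the path, so $m_0\ge N_0$. All balls in the definition of windows lie in $B(o,2k)$. This set has fewer than $\omega_J^3$ vertices and none of weight at least $\omega_J$. Hence $m_{3J}=m_{3J+1}=m_{3J+2}=0$.

Let $i$ be the largest index at most $3J+2$ with $m_i\ge N_i$. Then $i<3J$, and

$$
m_{i'}<N_{i'}\qquad\text{for }i<i'\le3J+2. \tag{5.1}
$$

*Construction.* If a finite family of integer intervals has at most $m$ pairwise disjoint members, then some $m$ integers meet all its members. To see this, repeatedly take the smallest right endpoint and discard the intervals containing it. For windows, these integers can be moved into $[0,k]$.

By (5.1), there is therefore a set $Z\subseteq\{0,\dots,k\}$ that contains $0$ and $k$, meets every $i'$-window for $i'\in\{i+1,i+2,i+3\}$, and satisfies

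$$
|Z|\le3N/100+2\le N/20.
$$

If $r<\operatorname{dist}(t,Z)$, then $B(v_t,r)$ is not rich for any of these three indices. One of them is $3j+3$, so this ball has fewer than $V$ vertices. It contains at least $r+1$ vertices of the path, so $r<V$.

Consider consecutive points $z<z'$ of $Z$. If $z'-z\le8$, go from $v_z$ to $v_{z'}$ by steps. Otherwise, put $t_*=\lfloor(z+z')/2\rfloor$ and $\rho(t)=t-z-3$, and proceed as follows.

- Take four steps to $v_{z+4}$.
- From $v_t$ with $t<t_*$, make a jump of radius $\rho(t)$ to $v_{(t+\rho(t))\wedge t_*}$. Repeat until $v_{t_*}$ is reached.
- From $v_{t_*}$, make a jump of radius $\rho(t_*)$ to $v_{t_*+\rho(t_*)}$. This index is $z'-3$ or $z'-4$.
- Finish with at most four steps.

For every jump, $\rho(t)+2<\operatorname{dist}(t,Z)$, which gives (2). The radius doubles until $t_*$ is reached. So each gap uses at most $2+\log_2V$ jumps and at most eight steps, which gives (1).

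*Proof of (3).* Take at least $N$ disjoint $i$-windows. At most $9|Z|\le N/2$ of them contain an integer within distance four of $Z$. Any other window $[t-r,t+r]$ lies in $[z+5,z'-5]$ for some gap. Then $|t-t_*|+r\le\rho(t_*)$, so its ball is contained in the ball of the jump from $v_{t_*}$. These balls are disjoint and $i$-rich.

*Proof of (4).* Steps from vertices of degree less than $V$ contribute at most $N\log V$. All degrees on the path are less than $\omega_J^3$. If $\deg(v_t)\ge\omega_l^3$, then $[t-1,t+1]$ is a $3l$-window. By (5.1), for $j<l<J$ there are at most $3N_{3l}$ such times $t$. Since $N_{3l}\le100^{-(l-j)}N$, the remaining steps contribute at most

$$
\sum_{l=j+1}^{J-1}3N_{3l}\log\omega_{l+1}^3\le3N\log V\sum_{h\ge1}\Big(\frac{1+\varepsilon}{100}\Big)^h\le N\log V.\qquad∎
$$

### 5.3 The random explorer

*Proof of Proposition 3.1.* On the event in Claim 5.2, fix its index and route as functions of $G$. By property (3), for one of the two parities the balls of the jumps contain at least $Ns_i/4$ vertices of that parity and of weight at least $a_i$. Fix such a parity as well.

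We bound the probability of the event $F$ that the index and the parity take given values. With $j,V,N$ as in Claim 5.2, put

$$
\omega=\omega_j,\qquad\ell=\lfloor Ns_i/8\rfloor,\qquad\theta=N\omega^{\varepsilon}.
$$

We apply Lemma 4.2 with the following parameters. The bounds on $\lambda$ and $T$ in the last two rows come from (3.1).

| $i$ | $a=a_i$ | $b$ | $\sigma$ | $s_i$ | $\lambda$ | $T$ |
|---|---|---|---|---|---|---|
| $3j$ | $1$ | $\omega$ | $\infty$ | $\omega^3$ | $\omega^{2-\tau-\eta}$ | $K\omega$ |
| $3j+1$ | $\omega$ | $\omega^{1+\varepsilon}$ | $\omega^{12\varepsilon}$ | $\omega^{6\varepsilon}$ | $\ge\omega^{14\varepsilon}$ | $\le K\omega^{18\varepsilon}$ |
| $3j+2$ | $\omega$ | $\omega^{1+\varepsilon}$ | $\infty$ | $\omega^{12\varepsilon}$ | $\ge\omega^{14\varepsilon}$ | $\le K\omega^{18\varepsilon}$ |

**The exploration.** The explorer works in the graph induced by the admissible vertices. It starts at $o$ and makes at most $k$ moves. At its current vertex $u$ it chooses one of three actions uniformly at random.

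- *Stop.*
- *Step.* Query the other admissible vertices from $u$ in uniformly random order until the first positive answer, and move to that vertex. Stop if there is none. This chooses a uniform neighbour and discovers at most one vertex.
- *Jump.* Choose $r$ uniformly from $\{1,\dots,\lfloor V\rfloor\}$ and find the ball of radius $r$ around $u$ by breadth-first search. Stop as soon as this ball is found to have at least $V$ vertices. Otherwise move to a uniform vertex of the ball.

It selects the first $\ell$ leaves that are discovered during jumps. At most $1+k\lceil V\rceil\le n^{1/10}$ vertices are discovered, so this is an exploration in the sense of Definition 4.1.

Condition on a graph in $F$. All vertices of $B(o,2k+1)$ are admissible, so the balls and degrees along the route are those of $G$. By properties (1), (2) and (4), the explorer follows the route and then stops with conditional probability at least

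$$
3^{-1-N\log V}\,V^{-2N\log V}\,e^{-2N\log V}\ge\exp\{-CN(\log\omega)^2\}. \tag{5.2}
$$

**Following the route violates the expansion inequality.** Suppose that $F$ occurs and that the explorer follows the route and stops. Apart from those found in jumps, at most $1+N/2\le N$ vertices are discovered. Thus at least $Ns_i/4-N\ge\ell$ leaves are discovered during jumps, and $|A|=\ell$.

A hub that is discovered during a jump, or is adjacent to $A$, lies in $B(u,r+1)$ for some jump $(u,r)$. By property (2), this ball contains fewer than $\omega^{7\varepsilon}$ vertices of weight at least $b$. Here we use the index $3j+1$ when $i=3j$. Otherwise we use the index $3j+4$, for which $s_{3j+4}=\omega^{6\varepsilon(1+\varepsilon)}\le\omega^{7\varepsilon}$. By property (1),

$$
Y\le CN\omega^{7\varepsilon}\log\omega.
$$

When $i=3j+1$, the neighbours of such a hub lie in $B(u,r+2)$, which is not $(3j+2)$-rich. The hub therefore has fewer than $\sigma$ neighbours in $\mathcal L$, and $Y_\sigma\le N$. In the other two cases $Y_\sigma=0$. Consequently,

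$$
\frac{T(Y_\sigma+\theta)+(\sigma\wedge T)Y}{N}\le C\big(T\omega^\varepsilon+(\sigma\wedge T)\,\omega^{7\varepsilon}\log\omega\big),\qquad\frac{c_1\lambda\ell}{N}\ge c\lambda s_i. \tag{5.3}
$$

The two bounds in (5.3) compare as follows.

- For $i=3j$, the first is at most $C\omega^{1+7\varepsilon}\log\omega$ and the second is at least $c\,\omega^{2-\eta}$.
- For $i=3j+1$, the first is at most $C\omega^{19\varepsilon}\log\omega$ and the second is at least $c\,\omega^{20\varepsilon}$.
- For $i=3j+2$, the first is at most $C\omega^{25\varepsilon}\log\omega$ and the second is at least $c\,\omega^{26\varepsilon}$.

As $\omega\ge\omega_0$ and $\varepsilon<1/16$, the second quantity is the larger one in every case once $\omega_0$ is large. So the event in (4.2) occurs.

**Conclusion.** For large $\omega_0$ we have $\ell/4\ge\theta$. Combining (5.2) with Lemma 4.2 gives

$$
\mathbb P(F)\exp\{-CN(\log\omega)^2\}\le3e^{-\theta}.
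$$

Choose $\omega_0$ so large that, in addition, every $j\ge0$ satisfies

$$
\omega_j^\varepsilon\ge2C(\log\omega_j)^2\qquad\text{and}\qquad\omega_j^\varepsilon\ge100^{3j+2}.
$$

This is possible because $\omega_j$ grows doubly exponentially. The first inequality gives $\mathbb P(F)\le3e^{-\theta/2}$, and the second gives $\theta\ge N_0$. Summing over the $3J$ indices and the two parities, and using Claim 5.1, we obtain

$$
\mathbb P(E_k(o))\le6e^{-k}+18J\exp\{-k/(8\omega_0^3)\}.
$$

Since $J=O(\log\log k)$, the proposition follows with $c_*=1/(16\omega_0^3)$. ∎

## 6. Metric and non-metric geometries

We first give a convenient sufficient condition for the assumptions.

**Claim 6.1.** Let the weights satisfy Assumption 2.2 with $\bar w=\sqrt n\log n$, and put $r_{uv}=w_uw_v/n$. Let $\varrho:\mathcal X^2\to[0,1]$ be symmetric and measurable, with

$$
cr\le\mu\{x':\varrho(x,x')\le r\}\le Cr\qquad\text{for all }x\in\mathcal X,\ r\in(0,1].
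$$

Suppose that either $p_{uv}$ is within constant factors of $(1\wedge r_{uv}/\varrho)^\alpha$ for some $\alpha>1$, or

$$
c\,\mathbf 1\{\varrho\le cr_{uv}\}\le p_{uv}\le\mathbf 1\{\varrho\le Cr_{uv}\}.
$$

Then Assumptions 2.3 and 2.4 hold.

*Proof.* In the first case,

$$
\int\big(1\wedge r/\varrho(x,x')\big)^\alpha\mu(\mathrm dx')=\int_0^1\mu\{x':\varrho(x,x')<rt^{-1/\alpha}\}\,\mathrm dt.
$$

This is of order $1\wedge r$, because $1/\alpha<1$. In the second case (2.2) is immediate. For core vertices $r_{uv}\ge(\log n)^2$, so $p_{uv}\ge c$, while $M(\bar w)\ge cn^{\kappa/2}$. ∎

*Proof of Corollary 1.2.* On the $d$-dimensional unit torus, the choice $\varrho(x,x')=\|x-x'\|_\infty^d$ gives GIRGs. The choice $\varrho(x,x')=\min_i|x_i-x_i'|$ gives the minimum-component model. HRGs with radial parameter $\alpha_H\in(1/2,1)$ and temperature $T_H\in[0,1)$ are one-dimensional GIRGs with $\tau=2\alpha_H+1$ and $\alpha=1/T_H$, where $T_H=0$ is the threshold case; see [6] and [10, Section 9].

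When the weights are sampled independently, as in these models, they whp satisfy (2.1) for the fixed $\eta$ in (2.3) [5, Section 4], and we condition on them. Bond percolation changes only the constants in Claim 6.1. In each case Theorem 2.5 applies. ∎

*Proof of Proposition 2.8.* Let $\mathcal X=[0,1)$ with Lebesgue measure, and let $\varrho(x,x')$ be the infimum of the lengths of dyadic intervals containing both points. Join $u$ and $v$ exactly when $\varrho(x_u,x_v)\le w_uw_v/n$. Claim 6.1 applies, and the core is a clique. Writing $\varrho_{uv}=\varrho(x_u,x_v)$, we have $\varrho_{uz}\le\max\{\varrho_{uv},\varrho_{vz}\}$.

Let $u,v,z$ be consecutive vertices on a shortest path, with $w_u\le w_z$. Since $u$ and $z$ are not adjacent,

$$
w_uw_z/n<\varrho_{uz}\le\max\{\varrho_{uv},\varrho_{vz}\}\le w_vw_z/n.
$$

So $w_v>w_u$. Hence the weights along a shortest path first increase strictly and then decrease strictly, with at most one tie in between.

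If $w_u<w_v<w_z$, then $\varrho_{uv}\le w_uw_v/n<w_uw_z/n<\varrho_{uz}$. This forces $\varrho_{vz}>\varrho_{uv}$ and $\varrho_{vz}>1/n$. As the positive values of $\varrho$ are powers of two, they at least double along the increasing part of the path. The same holds for the decreasing part read backwards.

Consequently, a shortest path whose weights are all below $y=(\log n)^{1/\varepsilon}$ has $O(\log y)$ edges. Every vertex therefore has eccentricity $O(\log\log n)$ or is within distance $O(\log\log n)$ of a vertex of weight at least $y$. The first statement of Claim 3.3, together with the fact that the core is a clique, completes the proof. ∎

The mean-field counterpart of the class considered here, in which positions do not create clustering, is treated systematically in [4].

## References

1. R. Albert and A.-L. Barabási. Statistical mechanics of complex networks. *Rev. Modern Phys.* 74 (2002).
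2. H. Amini and M. Lelarge. The diameter of weighted random graphs. *Ann. Appl. Probab.* 25 (2015).
3. Z. Benjert, K. Lakis, J. Lengler and R. R. Ravi. The diameter of (threshold) geometric inhomogeneous random graphs. *STACS 2026*; arXiv:2510.12543.
4. B. Bollobás, S. Janson and O. Riordan. The phase transition in inhomogeneous random graphs. *Random Structures Algorithms* 31 (2007).
5. K. Bringmann, R. Keusch and J. Lengler. Average distance in a general class of scale-free networks with underlying geometry. arXiv:1602.05712.
6. K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. *Theoret. Comput. Sci.* 760 (2019).
7. F. Chung and L. Lu. The average distance in a random graph with given expected degrees. *Internet Math.* 1 (2004).
8. T. Friedrich and A. Krohmer. On the diameter of hyperbolic random graphs. *SIAM J. Discrete Math.* 32 (2018).
9. M. Kiwi and D. Mitsche. A bound for the diameter of random hyperbolic graphs. *ANALCO 2015*; arXiv:1408.2947.
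10. J. Komjáthy and B. Lodewijks. Explosion in weighted hyperbolic random graphs and geometric inhomogeneous random graphs. *Stochastic Process. Appl.* 130 (2020); arXiv:1803.04897.
11. D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Boguñá. Hyperbolic geometry of complex networks. *Phys. Rev. E* 82 (2010).
12. J. Lengler and L. Todorović. Existence of small separators depends on geometry for geometric inhomogeneous random graphs. Preprint (2017).
13. P. Morin, W. Mulzer and T. Reddad. Encoding arguments. *ACM Comput. Surv.* 50 (2017).
14. T. Müller and M. Staps. The diameter of KPKVB random graphs. *Adv. Appl. Probab.* 51 (2019); arXiv:1707.09555.
15. D. J. Watts and S. H. Strogatz. Collective dynamics of 'small-world' networks. *Nature* 393 (1998).
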